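\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Knese's Schwarz Lemma on the Polydisk]{A Short Proof of Knese's
  Schwarz Lemma on the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Knese showed that the functions attaining equality everywhere in the
  infinitesimal Schwarz lemma on the polydisk are the transfer
  functions of symmetric unitary matrices.  We give a short,
  self-contained proof.  The unitary is written down as a quotient of
  two matrices of derivatives, and its symmetry comes from the product
  rule.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic self-map $f$ of the unit disk $\mathbb{D}$ obeys the
Schwarz--Pick inequality
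\[
(1-|z|^2)|f'(z)| \leq 1-|f(z)|^2,
\]
and only the automorphisms of $\mathbb{D}$ attain equality.  For
holomorphic $f:\mathbb{D}^n\to\mathbb{D}$ the corresponding inequality
(see \cite{RUD} page 179) reads
\[
\sum_{i=1}^n (1-|z_i|^2)\,|\partial_i f(z)| \leq 1-|f(z)|^2,
\qquad \partial_i=\frac{\partial}{\partial z_i}.
\]
The functions for which this is an identity were found by Knese
\cite{KNE}.  Let $E_z=\operatorname{diag}(z_1,\dots,z_n)$, and let
${}^t$ and ${}^*$ denote transpose and conjugate transpose.

\begin{theorem}[Knese] \label{thm1}
  Suppose $f:\mathbb{D}^n\to\mathbb{D}$ is holomorphic and no
  $\partial_i f$ vanishes identically.  The equality
  \begin{equation} \label{equality}
    \sum_{i=1}^n (1-|z_i|^2)\,|\partial_i f(z)| = 1-|f(z)|^2
  \end{equation}
  holds throughout $\mathbb{D}^n$ if and only if
  \begin{equation} \label{form}
    f(z)=A+BE_z(I-DE_z)^{-1}C
  \end{equation}
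  for some unitary matrix
  $U=\left(\begin{smallmatrix} A&B\\ C&D\end{smallmatrix}\right)$ on
  $\mathbb{C}\oplus\mathbb{C}^n$ with $U^t=U$.  In that case $f$ is
  rational and inner.
\end{theorem}

Our purpose is to give a simpler proof of this theorem.  It is quoted
in later work on Schwarz--Pick inequalities \cite{ADR, BR}, but the
only earlier proof we know is the original one.  That proof polarizes
(\ref{equality}) and obtains $U$ by the lurking isometry method, which
goes back to Agler \cite{AGL}.  Most of the effort then goes into
showing $U^t=U$.  One differentiates (\ref{form}), compares two
resolvents, and is left with a spanning statement, which takes a
M\"obius change of variables and a second lurking isometry.

None of these steps is needed below.  From \cite{KNE} we keep the
square roots $g_i$ of the $\partial_i f$, the vectors
$u=(1,z_1g_1,\dots,z_ng_n)^t$ and $v=(f,g_1,\dots,g_n)^t$, and the
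passage from $v=Uu$ to (\ref{form}).  We add two observations.  First,
the equations $g_i^2=\partial_i f$ say exactly that
$u^t\,dv=v^t\,du$.  This is the bilinear companion of
(\ref{equality}), which says $u^*u=v^*v$.  Second, $u$ and its $n$
partial derivatives form a basis of $\mathbb{C}^{n+1}$ wherever no
$g_i$ vanishes.  So there is just one candidate for $U$.  The
Hermitian identity makes it unitary, and the bilinear identity makes
it symmetric.  The same two identities give the converse.

The tools themselves are classical.  The principle that holomorphic
maps of equal norm differ by a constant unitary is due to Calabi
\cite{CAL} (see also \cite{DAN}), and comparing frames of derivatives
is a standard way to prove such rigidity statements \cite{GRI}.  The
expression $u^t\,dv-v^t\,du$ is the usual contact form on
odd-dimensional projective space.  No result from these sources is
assumed.

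Like the original, our argument is local, so it also recovers a second
theorem of \cite{KNE}.

\begin{definition}
  Following \cite{KNE}, we write $X(f)$ for the set of
  $z\in\mathbb{D}^n$ at which (\ref{equality}) holds, and call $f$
  \emph{extremal} when $X(f)=\mathbb{D}^n$.
\end{definition}

\begin{theorem}[Knese] \label{thm2}
  A holomorphic function $f:\mathbb{D}^n\to\mathbb{D}$ is extremal as
  soon as $X(f)$ contains a nonempty open set.
\end{theorem}

Section 2 contains the complete proofs of both theorems.  Section 3
records the resulting formula for $U$ and works it out in an example.

\section{Proofs of theorems (\ref{thm1}) and (\ref{thm2})}

Let $f$ and $G=(g_1,\dots,g_n)^t$ be any holomorphic functions on an
open subset of $\mathbb{D}^n$, and put
\[
u=\begin{pmatrix} 1\\ E_zG \end{pmatrix}, \qquad
v=\begin{pmatrix} f\\ G \end{pmatrix}.
\]
Then, for $j=1,\dots,n$,
\begin{align}
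  u^*u-v^*v &= 1-|f|^2-\sum_{i=1}^n(1-|z_i|^2)|g_i|^2, \label{herm}\\
  u^t\partial_jv-v^t\partial_ju
  &= \partial_jf+\sum_{i=1}^n
     \bigl(z_ig_i\,\partial_jg_i-g_i\,\partial_j(z_ig_i)\bigr)
   = \partial_jf-g_j^2. \label{bilin}
\end{align}
If $U=\left(\begin{smallmatrix} A&B\\ C&D\end{smallmatrix}\right)$ is
unitary, then $\|DE_z\|<1$ on $\mathbb{D}^n$.  The equation $v=Uu$
reads $f=A+BE_zG$ and $G=C+DE_zG$, so
\begin{equation} \label{solve}
  v=Uu \quad\Longleftrightarrow\quad
  G=(I-DE_z)^{-1}C \text{ and (\ref{form}) holds.}
\end{equation}

\begin{proof}[Proof of theorem (\ref{thm1})]
Assume (\ref{equality}) on a nonempty open set.  Since no
$\partial_if$ is identically zero, this set contains a ball $V$ on
which no $\partial_if$ has a zero.  Choose holomorphic $g_i$ on $V$
with $g_i^2=\partial_if$.  Both (\ref{herm}) and (\ref{bilin}) then
vanish on $V$.  Consider the square matrices
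\[
M=(u,\partial_1u,\dots,\partial_nu), \qquad
N=(v,\partial_1v,\dots,\partial_nv),
\]
with rows and columns numbered $0,\dots,n$.  They satisfy
\begin{equation} \label{frames}
  M^*M=N^*N \qquad\text{and}\qquad u^tN=v^tM.
\end{equation}
Indeed, as $u$ and $v$ are holomorphic, entry $(j,k)$ of the first
equation is $\bar\partial_j\partial_k$ applied to $u^*u=v^*v$, where
$\partial_0$ and $\bar\partial_0$ mean no differentiation.  The second
consists of $u^tv=v^tu$ and the vanishing of (\ref{bilin}).

\emph{$M$ is invertible at every point of $V$.}  If $M\xi=0$, then
$N\xi=0$ by (\ref{frames}).  Now $(M\xi)_0=\xi_0$, and the product
rule gives
\[
(M\xi)_i=z_i(N\xi)_i+g_i\xi_i \qquad (i=1,\dots,n).
\]
Since no $g_i$ vanishes, $\xi=0$.

\emph{$U:=NM^{-1}$ is a constant unitary.}  It is unitary at each
point because $M^*M=N^*N$.  Hence $U$ and $U^*=U^{-1}$ are both
holomorphic on $V$, and so $U$ is constant.

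\emph{$U$ is symmetric.}  Multiplying $u^tN=v^tM$ on the right by
$M^{-1}$ and transposing gives $v=U^tu$.  Differentiating this gives
$N=U^tM$, so $U^t=NM^{-1}=U$.

Thus $v=Uu$, and (\ref{solve}) yields (\ref{form}) on $V$.  By the
identity theorem, (\ref{form}) holds on $\mathbb{D}^n$.

For the converse, let (\ref{form}) hold with $U$ a symmetric unitary,
and define $G=(I-DE_z)^{-1}C$ on $\mathbb{D}^n$.  By (\ref{solve}),
$v=Uu$, whence
\[
u^*u-v^*v=0, \qquad
u^t\partial_jv-v^t\partial_ju=u^t(U-U^t)\partial_ju=0.
\]
So (\ref{bilin}) gives $g_j^2=\partial_jf$, and then (\ref{herm})
gives (\ref{equality}) on all of $\mathbb{D}^n$.

Lastly, Cramer's rule expresses $f$ and each $g_i$ as a polynomial
divided by $p(z)=\det(I-DE_z)$.  As $p(0)=1$, the polynomial $p$ is
nonzero at almost every point $\zeta$ of the torus
$(\partial\mathbb{D})^n$.  Letting $z\to\zeta$ in (\ref{herm}) gives
$|f(\zeta)|=1$.  Therefore $f$ is rational and inner.
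\end{proof}

\begin{proof}[Proof of theorem (\ref{thm2})]
Since $X(f)$ is nonempty and $|f|<1$, the function $f$ is not
constant.  Variables on which $f$ does not depend play no part in
(\ref{equality}), so we may discard them.  The proof above then
derives (\ref{form}) from equality on an open set, and equality
everywhere from (\ref{form}).
\end{proof}

\section{A Formula and an Example}

\subsection{A Formula for the Unitary}

Let $f$ be extremal and depend on every variable.  The formula
$U=NM^{-1}$ computes $U$ from the derivatives of $f$ of order at most
two at a single point, which can be any point where no $\partial_if$
vanishes.

Every symmetric unitary satisfying (\ref{form}) arises in this way.
Indeed, the proof of the converse supplies square roots $g_i$ of the
$\partial_if$ with $v=Uu$, and hence $N=UM$.  Changing the signs of
the $g_i$ replaces $u,v$ by $Su,Sv$, where
$S=\operatorname{diag}(1,\pm1,\dots,\pm1)$.  So $U$ is unique up to
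the substitutions $U\mapsto SUS$.

\subsection{Example: An Extremal Function on the Bidisk}

For $a,b>0$ with $a+b=1$, take the extremal function
\[
f=\frac{az_1+bz_2-z_1z_2}{p}, \qquad p=1-bz_1-az_2,
\]
from section 4 of \cite{KNE}.  Its partial derivatives are the squares
of $g_1=\sqrt{a}\,(1-z_2)/p$ and $g_2=\sqrt{b}\,(1-z_1)/p$.  At the
origin $M=\operatorname{diag}(1,\sqrt a,\sqrt b)$ and
\[
N=\begin{pmatrix}
0 & a & b\\
\sqrt a & b\sqrt a & -b\sqrt a\\
\sqrt b & -a\sqrt b & a\sqrt b
\end{pmatrix},
\quad\text{so}\quad
U=\begin{pmatrix}
0 & \sqrt a & \sqrt b\\
\sqrt a & b & -\sqrt{ab}\\
\sqrt b & -\sqrt{ab} & a
\end{pmatrix}.
\]

\end{document}
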